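# Class numbers of complex cubic orders: exact densities and a power-saving error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count orders in complex cubic fields by regulator, weighted by class number. At any finite set of primes, possibly empty, the order may be required to be maximal and either inert or totally ramified. We prove an asymptotic formula $\mathfrak c\,\mathrm{li}(x)+O(x^{77/94+\varepsilon})$ with an explicit constant $\mathfrak c$. We also show that the error is $\Omega(x^{2/3}/\log x)$.

## 1. Introduction

We regard complex cubic fields as subfields of $\mathbb R$. For an order $\mathcal O$ in a number field $K$, let $R(\mathcal O)$ be its regulator. Let $h(\mathcal O)$ be the number of $K^\times$-classes of lattices in $K$ whose multiplier ring is exactly $\mathcal O$. This is the class number counted by closed geodesics. The definition in [D] and [DH] must be read in this way, as we show in Section 7.

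For a finite set of primes $S$, let $O(S)$ be the set of complex cubic orders such that, for each $p\in S$, the order is maximal at $p$ and its field has only one prime above $p$. Let $\lambda_S(\mathcal O)=3^k$, where $k$ is the number of inert primes in $S$.

### Previous results

Extending Sarnak's theorem on real quadratic orders [S1], Deitmar [D] proved for $|S|\ge2$ that
$$\sum_{\mathcal O\in O(S),\ e^{3R(\mathcal O)}\le x}h(\mathcal O)\lambda_S(\mathcal O)\sim \mathrm{li}(x).\tag{1.1}$$
Without the weight $\lambda_S$ he obtained only lower and upper bounds, with constants $3^{-|S|}$ and $1$. Deitmar and Hoffmann [DH] proved (1.1) for $S=\emptyset$, with no error term. The later papers [DGS] and [DL] concern totally real fields.

In [D], (1.1) is stated with the error term $O(x^{3/4}/\log x)$, but the proof does not establish this. It locates the zeros of a Ruelle zeta function and then refers to Randol's argument for surfaces [R]. That argument uses the fact that there are $O(t^2)$ zeros up to height $t$.

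In the cubic case the zeros on the critical line come from representations of $SL_3(\mathbb R)$ induced from the weight two discrete series. Their Plancherel density is a quadratic polynomial, so there are $\asymp t^3$ zeros. The argument then gives the error $x/t+x^{1/2}t^2$, hence the exponent $5/6$. The same exponent occurs for hyperbolic 3-manifolds [S2], where the current record for Bianchi groups is, in this normalization, $18/23>3/4$ [LQ].

To my knowledge, therefore, the best justified exponent in (1.1) is $5/6$ for $|S|\ge2$, and no error term is known for $|S|\le1$.

### New results

Let $S=S_{\rm in}\sqcup S_{\rm ram}$ be any finite set of primes. Call $\mathcal O\in O(S)$ *admissible* if the primes of $S_{\rm in}$ are inert and those of $S_{\rm ram}$ are totally ramified. Put
$$\Pi(x)=\sum_{\mathcal O\text{ admissible},\ e^{3R(\mathcal O)}\le x}h(\mathcal O).$$
Let $\kappa(q)$ be the number of cube roots of $1$ modulo $q$, and set
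$$\beta_p=\frac{(p-1)(p^3+1)}{p^6}\sum_{i\ge0}\frac{\kappa(p^{i+1})}{p^{8i}},\qquad 
\mathfrak c=\prod_{p\in S_{\rm in}}\frac{1-\beta_p}{3}\prod_{p\in S_{\rm ram}}\beta_p .$$

**Theorem 1.** *For every $\varepsilon>0$,*
$$\Pi(x)=\mathfrak c\,\mathrm{li}(x)+O_{S,\varepsilon}(x^{77/94+\varepsilon}).$$

Summing over the partitions of $S$ gives the following.

**Corollary.** *For every finite set $S$, formula (1.1) holds with error $O(x^{77/94+\varepsilon})$, and*
$$\sum_{\mathcal O\in O(S),\ e^{3R(\mathcal O)}\le x}h(\mathcal O)=\prod_{p\in S}\frac{1+2\beta_p}{3}\ \mathrm{li}(x)+O(x^{77/94+\varepsilon}).$$

For example, the constant for $S=\{2\}$ is $109/255$.

**Theorem 2.** *We have*
$$\limsup_{x\to\infty}\frac{|\Pi(x)-\mathfrak c\,\mathrm{li}(x)|}{x^{2/3}/\log x}\ge\frac{3\mathfrak c}{4}.$$

These results improve on the earlier ones as follows.

- The hypothesis $|S|\ge2$ and the weight $\lambda_S$ are both removed.
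- The Deitmar–Hoffmann theorem, which is the prime geodesic theorem of split rank one for $SL_3(\mathbb Z)$, acquires a power-saving error term.
- The exponent $77/94=0.819\ldots$ is smaller than the spectral exponent $5/6$.
- Square-root cancellation is shown to fail.

I do not prove the exponent $3/4$ for the sharp count. For smoothed counts, Proposition B gives $3/4+\varepsilon$ for every $S$.

### Sources of the method

We combine a smoothed estimate with an arithmetic estimate in short intervals, as Soundararajan and Young [SY] did for $SL_2(\mathbb Z)$. Like Bykovskii [B] and Acosta Reche [AR], we control $L$-functions on average. We use Yun's zeta functions of orders [Y], which were summed over cubic polynomials for a different purpose in [DE].

The smoothed estimate uses a test function that sees only elliptic elements, as in [DH]. We replace the spectral side of Arthur's trace formula by an operator norm bound. That bound is inspired by Dolgopyat [Do], Faure–Tsujii [FT] and Nelson–Venkatesh [NV].

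Implied constants may depend on $S$, on $\varepsilon$ and on fixed smooth functions. The value of $\varepsilon$ may change between occurrences.

## 2. Reduction to two propositions

A unit $\theta>1$ of a complex cubic field has norm $1$, and its conjugates have modulus $\theta^{-1/2}$. Its minimal polynomial is $f=f_{a,b}=X^3-aX^2+bX-1$, where
$$|a-\theta|<2\theta^{-1/2},\qquad |b-\theta^{-1}|<2\theta^{1/2}.\tag{2.1}$$
The discriminant $D_f$ satisfies
$$-D_f=a^2(4a-b^2)+4b^3-18ab+27.\tag{2.2}$$
Conversely, each $f_{a,b}\in\mathbb Z[X]$ with $D_f<0$ and $f(1)<0$ comes from exactly one such unit.

**Proof of Theorem 2.** The number $e^{R(\mathcal O)}$ is such a unit. By (2.1), $\Pi$ is constant on $[(m+\frac14)^3,(m+\frac34)^3]$ for every integer $m\ge64$. On this interval $\mathrm{li}(x)$ increases by $(\frac32+o(1))x^{2/3}/\log x$. ∎

Define
$$W(\theta)=\sum_{\mathcal O\ni\theta,\ \mathcal O\text{ admissible}}h(\mathcal O)R(\mathcal O),\qquad \Psi(T)=\sum_{1<\theta\le T}W(\theta).$$
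Throughout, $T$ is large and
$$H=T^{49/94},\qquad Q=HT^{1/2}=T^{48/47},\qquad N=Q^{15/16}=(T/H)^2=T^{45/47}.$$

**Proposition A.** *For $0\le U\le H$,*
$$\Psi(T+U)-\Psi(T)=\mathfrak c\,T^2U+O(T^{3/2+\varepsilon}N).$$

**Proposition B.** *There is a constant $\mathfrak c'$ such that, for each fixed $w\in C_c^\infty(0,\infty)$ and uniformly for $t\in\mathbb R$,*
$$\sum_\theta W(\theta)w(\theta/T)\theta^{it}=\mathfrak c'\int_0^\infty w(y/T)y^{2+it}\,dy+O\big(T^{9/4+\varepsilon}+t^2T^{3/2+\varepsilon}\big).$$

**Proof of Theorem 1.** Summing Proposition A over consecutive intervals gives $\Psi(T)\sim\mathfrak cT^3/3$. The case $t=0$ of Proposition B then shows that $\mathfrak c'=\mathfrak c$. Put $E(y)=\Psi(y)-\mathfrak cy^3/3$ and $\Delta=H/T$.

Choose a smooth function $V$ supported in $[1,2+\Delta]$ and equal to $1$ on $[1+\Delta,2]$, with $V^{(j)}\ll_j\Delta^{-j}$. Fix $w$ equal to $1$ on $[1,3]$. Mellin inversion gives
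$$V(y)=w(y)\int_{\mathbb R}\tilde V(t)y^{it}\,dt,\qquad \tilde V(t)\ll(1+|t|)^{-1}(1+\Delta|t|)^{-3}.$$
Since $\Delta^{-2}=N$, Proposition B yields $\int V(y/T)\,dE(y)\ll T^{3/2+\varepsilon}N$.

Integrate by parts and apply Proposition A at $T$ and at $2T$. The same integral then equals $E(2T)-E(T)+O(T^{3/2+\varepsilon}N)$. Summing dyadically, we get
$$\Psi(T)=\mathfrak cT^3/3+O(T^{231/94+\varepsilon}).$$
The pairs $(\mathcal O,\theta)$ in which $\theta$ is not the fundamental unit of $\mathcal O$ contribute $O(\Psi(T^{1/2})\log T)=O(T^{3/2+\varepsilon})$. Discard them, remove the factor $R(\mathcal O)$ by partial summation, and put $x=T^3$. ∎

## 3. A formula for $W(\theta)$

### Ideals

Let $\mathcal J(n_1,n_2)$ be the set of the $n_1n_2^2$ ideals
$$J=\big(n_1n_2,\ n_2(X-r),\ g\big)\subset\mathbb Z[X],\qquad g=(X-r)(X-r')+n_1r'',$$
where $0\le r<n_1$ and $0\le r',r''<n_2$. The $\mathbb Z$-span of $n_1n_2,\ n_2(X-r),\ g,\ Xg,\ X^2g,\dots$ is stable under multiplication by $X$. It therefore equals $J$, and $J$ has index $n_1n_2^2$.

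For a monic irreducible cubic $f\in\mathbb Z[X]$, let $\iota_f(n)$ be the number of ideals of index $n$ in $\mathbb Z[X]/(f)$.

**Lemma 1.** *Uniformly in $f$,*
$$\iota_f(n)=\sum_{n_1n_2^2n_3^3=n}\#\{J\in\mathcal J(n_1,n_2):f\in J\}\ll n^{7/9+\varepsilon}.$$

*Proof.* An ideal $I$ of finite index has a $\mathbb Z$-basis $g_0,g_1,g_2$ of degrees $0,1,2$. Express $Xg_0$ and $Xg_1$ in this basis. It follows that the basis may be taken to be $n_3$ times the three generators of some $J$, with $n_3$ and $J$ unique. The lattice $n_3^{-1}I$ is an ideal exactly when it contains $Xg-f$, that is, when $f\in J$. This proves the identity.

If $p^j\mid f(r)$, then $r$ is within $p^{-j/3}$ of one of the three $p$-adic roots of $f$. So $f$ has $O(m^{2/3+\varepsilon})$ roots modulo $m$.

Suppose $f\in J$. Then $r$ is a root of $f$ modulo $n_1$. Also $g$ divides $f$ modulo $n_2$, so $g\bmod n_2$ is determined by a root of $f$ modulo $n_2$. These data determine $r'$ and leave at most $\gcd(n_1,n_2)\le n_1^{1/9}n_2^{8/9}$ values of $r''$. There are thus $O((n_1n_2^2)^{7/9+\varepsilon})$ such $J$. ∎

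Let $K=\mathbb Q[X]/(f)$, and write $\zeta_K(s)/\zeta(s)=L(s,\rho_K)=\sum\lambda_K(n)n^{-s}$. Define
$$L(s,f)=\sum_{(n,S)=1}\frac{(\mu*\iota_f)(n)}{n^s}=L(s,\rho_K)\sum_{d\ge1}\frac{e_f(d)}{d^s}.$$
The last series is an Euler product over the primes that lie in $S$ or divide $D_f$. Since $7/9<4/5$, Lemma 1 gives
$$\sum_d|e_f(d)|d^{-4/5}\ll|D_f|^\varepsilon,\qquad\text{and hence}\qquad L(1,f)\ll|D_f|^\varepsilon.\tag{3.1}$$

### The class number formula

Let $A\subset K$ be an order whose trace dual $A^\vee$ is invertible. Put $\zeta_A(s)=\sum_I[A:I]^{-s}$, summed over the nonzero ideals. Then
$$\operatorname*{Res}_{s=1}\zeta_A(s)=\frac{C_K}{\sqrt{|\operatorname{disc}A|}}\sum_{\mathcal O\supseteq A}h(\mathcal O)R(\mathcal O),\tag{3.2}$$
where $C_K=2\pi$ if $K$ is complex and $C_K=4$ if $K$ is totally real.

This is a form of Yun's residue formula [Y], and the proof is short. Normalize covolumes by $\operatorname{cov}A=\sqrt{|\operatorname{disc}A|}$, and let $M$ be a lattice with multiplier ring $\mathcal O\supseteq A$. The ideals of $A$ in the class of $M$ are the $\alpha M$ with $\alpha\neq0$ in $(A:M)=(A^\vee M)^\vee$, taken modulo $\mathcal O^\times$. The lattice $(A:M)$ has covolume $(\operatorname{cov}A)^2/\operatorname{cov}M$, and $[A:\alpha M]=|N_{K/\mathbb Q}\alpha|\operatorname{cov}M/\operatorname{cov}A$. Dirichlet's lattice point count therefore gives the residue $C_KR(\mathcal O)/\operatorname{cov}A$ for this class.

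Apply (3.2) to the order $A$ that is maximal at $S$ and agrees with $\mathbb Z[\theta]$ elsewhere. It is locally maximal or monogenic, so $A^\vee$ is invertible. We obtain
$$W(\theta)=\frac{\sqrt{|D_f|}}{2\pi}\,\omega(f)L(1,f),\qquad \omega=\prod_{p\in S}\omega_p.\tag{3.3}$$
Here $\omega_p(f)=0$ unless $K_p=\mathbb Q_p[X]/(f)$ is a field of the type prescribed at $p$. In that case
$$\omega_p(f)=\frac1{[\mathcal O_{K_p}:\mathbb Z_p[\theta]]}\times\begin{cases}p^2/(p^2+p+1),&p\in S_{\rm in},\\ 1,&p\in S_{\rm ram}.\end{cases}$$
This definition makes sense for all $(a,b)\in\mathbb Z_p^2$.

### Local densities

Suppose $K_p$ is a field. The *depth* of $\theta$ is the largest $i$ with $\theta\in\mathbb Z+p^i\mathcal O_{K_p}$. We can write
$$\theta=c+p^i\xi,\qquad c\in\mathbb Z,\qquad c^3\equiv1\pmod{p^i}.\tag{3.4}$$
In the unramified case $\xi$ generates the residue field. In the ramified case we choose $c$ so that $v_p(\xi)\in\{\frac13,\frac23\}$. The index of $\mathbb Z_p[\theta]$ is $p^{3i+1}$ if $v_p(\xi)=\frac23$, and is $p^{3i}$ otherwise.

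**Lemma 2.** *We can write $\omega=\sum_\nu z_\nu\mathbf 1_{C_\nu}$, where each $C_\nu$ is a residue class of pairs $(a,b)$ modulo an integer $q_\nu$ composed of primes of $S$, and*
$$z_\nu\ge0,\qquad\sum_\nu z_\nu<\infty,\qquad\sum_\nu z_\nu q_\nu^{-2}=\mathfrak c.$$

*Proof.* It suffices to treat one prime. For a $p$-adic unit $c$, the affine map $(a,b)\mapsto(f(c),f'(c))$ has determinant $c^2$, so it is an automorphism of $\mathbb Z_p^2$.

The conditions on $\xi$ can be read from its polynomial $p^{-3i}f(c+p^iX)$ modulo $p^3$. Hence the part of the support of $\omega_p$ of depth $i$ is a union of classes modulo $p^{3i+3}$. On each class, $\omega_p$ is constant and at most $p^{-3i}$. For $i\ge1$ there are at most three choices of $c\bmod p^i$, and we have $p^{3i}\mid f(c)$ and $p^{2i}\mid f'(c)$. So there are at most $3p^{i+6}$ classes, and $\sum z_\nu<\infty$.

It remains to integrate $\omega_p$ over $\mathbb Z_p^2$.

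*Ramified case.* Let $j\in\{3i+1,3i+2\}$. By the Newton polygon and the relation $f(0)=-1$, we have $v_p(\theta-c)=j/3$ if and only if
$$v_p(f(c))=j,\qquad v_p(f'(c))\ge2j/3,\qquad c^3\equiv1\pmod{p^{i+1}}.$$
Here $c$ is determined modulo $p^{i+1}$, and $\omega_p=p^{1-j}$. The integral is therefore
$$\sum_{i\ge0}\kappa(p^{i+1})(1-p^{-1})(p^{-8i-2}+p^{-8i-5})=\beta_p.$$

*Inert case.* Give the norm one group of the unramified cubic extension its standard measure, of total mass $(p^2+p+1)/p^2$. The map $\theta\mapsto(a,b)$ is three-to-one off a finite set. By the Vandermonde determinant, its Jacobian has absolute value $|D_f|_p^{1/2}=p^{-3i}$. So the integral is one third of the mean of $p^{-6\,\mathrm{depth}}$ on this group.

For $i\ge1$, the proportion of elements of depth at least $i$ is $\kappa(p^i)/((p^2+p+1)p^{2i-2})$. The mean is thus
$$1-\frac{1-p^{-6}}{p^2+p+1}\sum_{i\ge1}\kappa(p^i)p^{-8(i-1)}=1-\beta_p.\qquad∎$$

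## 4. Short intervals: proof of Proposition A

Let $\mathcal F$ be the set of $f_{a,b}$ with $T<a\le T+H$ and $|b|\le2\sqrt T-1$. It has $O(Q)$ elements. By (2.2), each satisfies $0<-D_f\ll T^3$, so each corresponds to a unit $\theta\sim T$.

The fields $K=\mathbb Q(\theta)$ are pairwise distinct. Otherwise a quotient of two such units would be a unit in $(1,1+o(1))$, whereas (2.1) allows only finitely many units in $(1,2]$. Sums over $K$ below run over these fields.

### A large sieve

The next lemma is a Rankin–Selberg large sieve of the type introduced by Duke and Kowalski [DK]; see also [PT].

**Lemma 3.** *For $M\ge1$ and complex numbers $c_m$,*
$$\sum_K\Big|\sum_{m\le M}c_m\lambda_K(m)\Big|^2\ll(MT)^\varepsilon(M+QT^6)\sum_m|c_m|^2.$$

*Proof.* Let $\alpha_{K,1}(p),\alpha_{K,2}(p)$ be the local roots of $L(s,\rho_K)$. They have modulus at most $1$. Let $\chi_K$ be the completely multiplicative function with $\chi_K(p)=\alpha_{K,1}(p)\alpha_{K,2}(p)$. Both $\chi_K$ and $\lambda_K$ are real. By duality and positivity it suffices to bound
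$$\sum_{d,m\ge1}e^{-d^2m/M}\Big|\sum_Kb_K\chi_K(d)\lambda_K(m)\Big|^2=\sum_{K,K'}\frac{b_K\bar b_{K'}}{2\pi i}\int_{(2)}Z_{K,K'}(s)\Gamma(s)M^s\,ds,$$
where
$$Z_{K,K'}(s)=\prod_p\prod_{i,j}\big(1-\alpha_{K,i}(p)\alpha_{K',j}(p)p^{-s}\big)^{-1}.$$
By the divisor bound, each diagonal integral is $O(M^{1+\varepsilon})$.

For $K\ne K'$, the representation $\rho_K\otimes\rho_{K'}$ has no trivial constituent. It factors through a subgroup of $S_3\times S_3$, which is supersolvable and hence monomial. Its Artin $L$-function is therefore a product of entire Hecke $L$-functions, of total conductor $O(T^{12})$.

The function $Z_{K,K'}$ differs from this $L$-function only at the ramified primes, by a factor that is holomorphic and $O(T^\varepsilon)$ for $\Re s\ge\varepsilon$. Shift the contour to $\Re s=\varepsilon$. By the convexity bound, each off-diagonal integral is $O((MT)^\varepsilon T^6)$. ∎

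For $Y=1,2,4,\dots$ put
$$A_K(Y)=\max_{Y\le Y'\le2Y}\Big|\sum_{Y\le n<Y'}\frac{\lambda_K(n)}n\Big|.$$

**Lemma 4.** *Fix $k\ge1$. If $QT^6\le Y^k\le T^{O(1)}$, then $\sum_KA_K(Y)\ll Q^{1-1/(2k)}T^\varepsilon$.*

*Proof.* We detect the cutoff $Y'$ by additive characters, at the cost of a logarithm. By Hölder's inequality it then suffices to show that
$$\sum_K\Big|\sum_{Y\le n<2Y}\frac{c_n\lambda_K(n)}n\Big|^{2k}\ll T^\varepsilon$$
for coefficients $|c_n|\le1$ independent of $K$.

Expand the $k$-th power of the inner sum. Write $n_i=m_iq_i$, where $q=q_1\cdots q_k$ is the squarefull part of $n_1\cdots n_k$. Then $m=m_1\cdots m_k$ is squarefree and coprime to $q$. The terms with given $q_1,\dots,q_k$ contribute
$$\frac{\lambda_K(q_1)\cdots\lambda_K(q_k)}q\sum_{m\asymp Y^k/q}\frac{c'_m\lambda_K(m)}m,$$
with $c'_m\ll T^\varepsilon$ independent of $K$. By Lemma 3, the $\ell^2$-norm of this expression over $K$ is
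$$\ll T^\varepsilon q^{-1}(1+qQT^6Y^{-k})^{1/2}\ll T^\varepsilon q^{-1/2}.$$
Now use the triangle inequality. The sum of $q^{-1/2}$ over squarefull $q\le(2Y)^k$ is $O(\log T)$. ∎

Let $L_N(f)$ be the sum of the terms with $n\le N$ in the series defining $L(s,f)$, evaluated at $s=1$.

**Lemma 5.** $\displaystyle\sum_{f\in\mathcal F}|L(1,f)-L_N(f)|\ll NT^\varepsilon$.

*Proof.* By (3.1),
$$L(1,f)-L_N(f)=\sum_d\frac{e_f(d)}d\sum_{n>N/d}\frac{\lambda_K(n)}n\ll T^\varepsilon\sum_Y\min(1,Y/N)^{1/5}A_K(Y).$$
Perron's formula and the convexity bound give $A_K(Y)\ll T^{O(1)}Y^{-1/4}$, so we may assume $Y\le T^{O(1)}$. Write $Y=T^{y/47}$, and note that $QT^6=T^{330/47}$. We sum over $K$ in three ranges, omitting factors $T^\varepsilon$.

- If $y\ge330/8$, Lemma 4 with $k=8$ gives $Q^{15/16}=N$.
- If $y\le30$, the trivial bound gives $Q(Y/N)^{1/5}\le N$.
- Otherwise $330/k\le y<330/(k-1)$ for some $k\in\{9,10,11\}$. Lemma 4 gives $T^{z/47}$, where
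$$z=48-\frac{24}k+\frac{y-45}5\le39-\frac{24}k+\frac{66}{k-1}<45.\qquad∎$$

### The truncated series

**Lemma 6.** *Let $\mathcal B$ be a product of intervals contained in $(T,T+H]\times[-2\sqrt T+1,2\sqrt T-1]$, of area $|\mathcal B|$. Then*
$$\sum_{(a,b)\in\mathcal B}\omega(f)L(1,f)=\mathfrak c\,|\mathcal B|+O(NT^\varepsilon).$$

*Proof.* Let $C$ be a residue class modulo an integer $q$ composed of primes of $S$. We have $\#(\mathcal B\cap C)=|\mathcal B|q^{-2}+O(H)$ and $0\le\omega\le1$. By Lemmas 2 and 5, it suffices to prove that, uniformly in $C$,
$$\sum_{\mathcal B\cap C}L_N(f)=\#(\mathcal B\cap C)+O(NT^\varepsilon).\tag{4.1}$$

Let $n_1n_2$ be coprime to $S$. An ideal $J\in\mathcal J(n_1,n_2)$ contains some $f_{a,b}$ if and only if $X$ is a unit modulo $J$. This means that $(r,n_1)=1$ and $(rr'+n_1r'',n_2)=1$, which holds for $\varphi(n_1)\varphi(n_2)n_2$ ideals. For each of these, the pairs with $f_{a,b}\in J$ form a coset of the lattice
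$$\Lambda=\{(a,b):aX-b\in J\}=\mathbb Z(0,n_1n_2)+\mathbb Z(n_2,n_2r),$$
which has index $n_1n_2^2$.

Parametrize $C$ by $(a_0,b_0)+q(a',b')$. Since $q$ is coprime to $n_1n_2$, we are counting a coset of the same lattice $\Lambda$ in a box with sides $O(H)$. We detect this coset by the characters $(\xi_1,\xi_2)\in(\mathbb R/\mathbb Z)^2$ that are trivial on $\Lambda$, namely those with
$$n_1n_2\xi_2=0,\qquad n_2\xi_1+rn_2\xi_2=0.$$

As $(r,n_1)=1$, the elements $n_2\xi_1$ and $n_2\xi_2$ have the same order $d$, and $d\mid n_1$. In particular, a coordinate of $\xi$ can vanish only if $d=1$. Moreover $\xi$ determines $r$ modulo $d$, so it occurs for at most $n_1n_2^2/d$ ideals. The nonzero characters therefore contribute
$$\ll\sum_{d\mid n_1}\frac1d\sum_{\xi}\prod_{i=1}^2\min(H,\|\xi_i\|^{-1})\ll T^\varepsilon\Big(\sum_{d\mid n_1}\frac{(dn_2)^2}d+Hn_2\Big).$$
Here the inner sum is over the nonzero $\xi$ belonging to $d$, all of which are killed by $dn_2$. Thus
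$$\sum_{\mathcal B\cap C}\#\{J\in\mathcal J(n_1,n_2):f\in J\}=\frac{\varphi(n_1)\varphi(n_2)}{n_1n_2}\#(\mathcal B\cap C)+O\big(T^\varepsilon(n_1n_2^2+Hn_2)\big).$$

Multiply by $\mu(l)/(ln_1n_2^2n_3^3)$ and sum over $ln_1n_2^2n_3^3\le N$, with all variables coprime to $S$. The errors total $O(T^\varepsilon(N+H))$. The coefficient of $\#(\mathcal B\cap C)$ is the partial sum up to $N$, at $s=1$, of the Dirichlet series
$$\frac1{\zeta^S(s)}\cdot\frac{\zeta^S(s)}{\zeta^S(s+1)}\cdot\frac{\zeta^S(2s)}{\zeta^S(2s+1)}\cdot\zeta^S(3s),$$
where $\zeta^S$ omits the Euler factors at $S$. This series converges absolutely for $\Re s>\frac12$ and equals $1$ at $s=1$. The partial sum is therefore $1+O(N^{-1/2+\varepsilon})$. Since $QN^{-1/2}\le N$, this proves (4.1). ∎

**Proof of Proposition A.** By (2.1), the set of polynomials of the units in $(T,T+U]$ differs from $\{f\in\mathcal F:a\le T+U\}$ in $O(T^{1/2}+H^2T^{-1/2})=O(N)$ elements. By (3.1) and (3.3), each of these has $W\ll T^{3/2+\varepsilon}$.

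On $\mathcal F$, (2.2) gives $\sqrt{|D_f|}=T\sqrt{4T-b^2}+O(TH^{1/2})$. The errors here total $O(T^{3/2+\varepsilon}H^{3/2})$, and $H^{3/2}\le N$. Hence
$$\Psi(T+U)-\Psi(T)=\frac T{2\pi}\sum_{f\in\mathcal F,\ a\le T+U}\sqrt{4T-b^2}\;\omega(f)L(1,f)+O(T^{3/2+\varepsilon}N).$$
Apply Lemma 6 and partial summation in $b$. The integral of $\sqrt{4T-b^2}$ over the range of $b$ is $2\pi T+O(T^{1/4})$, and the result follows. ∎

## 5. An operator norm bound

Let $G=SL_3(\mathbb R)$. Let $M=SL_2(\mathbb R)$ be the lower right block, with Lie algebra $\mathfrak m$. Put
$$Z=\operatorname{diag}(1,-\tfrac12,-\tfrac12),\qquad X_j=E_{j+1,1},\qquad Y_j=E_{1,j+1}\qquad(j=1,2),$$
$$\mathbf a(y)=\exp(Z\log y),\qquad \mathbf n(u)=\exp(u_1X_1+u_2X_2).$$
The map $\operatorname{Ad}\mathbf a(y)$ multiplies $X_j$ by $y^{-3/2}$ and $Y_j$ by $y^{3/2}$. Also $[Y_j,X_i]\in\delta_{ij}Z+\mathfrak m$.

Fix $t\in\mathbb R$ and put $\tau=(1+|t|)^{-1}$. Let $V_1,\dots,V_8$ be the ordered basis consisting of $Z,\tau Y_1,\tau Y_2$, then a fixed basis of $\mathfrak m$, then $X_1,X_2$. For a unitary representation $\pi$ of $G$, set
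$$\mathcal D_0=1,\qquad\mathcal D_1=d\pi(Z)+it,\qquad\mathcal D_j=d\pi(V_j)\quad(2\le j\le8).$$
Since $\tau|t|\le1$, each commutator $[\mathcal D_i,\mathcal D_j]$ is a linear combination of $\mathcal D_0,\dots,\mathcal D_8$ with coefficients bounded independently of $t$.

For a smooth vector $\xi$, let $\|\xi\|_k=\max\|\mathcal D_{j_1}\cdots\mathcal D_{j_k}\xi\|$, with indices in $\{0,\dots,8\}$. All bounds in this section are uniform in $\pi$ and $t$.

For a Schwartz function $\psi$ on $\mathbb R^2$, put
$$P(y,\psi)=\int\psi(u)\pi(\mathbf n(u)\mathbf a(y))\,du.$$

**Lemma 7.** *For each integer $k\ge1$ there is a Schwartz norm $\mathcal S$ such that, if $|t|\ge1$ and $1\le y\le|t|^{k/3}$, then*
$$\|P(y,\psi)\xi\|\le y^{-3/2}\mathcal S(\psi)\|\xi\|_{3k}.$$

*Proof.* Constants in this proof may depend on finitely many Schwartz seminorms of $\psi$.

*Step 1: decay along $\mathbf n$.* Expanding $\operatorname{Ad}(\mathbf n(-u))Y_j$ gives
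$$d\pi(\tau Y_j)\,\pi(\mathbf n(u))=\pi(\mathbf n(u))\Big(-it\tau u_j+\sum_{l\ge1}O(1+\tau|u|^2)\,\mathcal D_l\Big).$$
Here $\tau|t|\ge\frac12$, and $d\pi(\tau Y_j)$ is skew-symmetric. Choose $j$ with $|u_j|$ largest, and solve for the term containing $t\tau u_j$. This bounds a matrix coefficient of $\pi(\mathbf n(u))$ by $O((1+\tau|u|^2)/|u|)$ times matrix coefficients with one more derivative. Applying this three times, and using the trivial bound for $|u|\le1$, we get
$$|\langle\pi(\mathbf n(u))\xi,\xi\rangle|\ll\Big(\frac{1+\tau|u|^2}{1+|u|}\Big)^3\|\xi\|_3^2.$$

*Step 2: the case $k=1$.* Let $1\le y\le|t|^{1/3}$, so that $\tau y^3\le1$. We have $\mathbf n(u)\mathbf a(y)=\mathbf a(y)\mathbf n(y^{3/2}u)$. With $\psi^*(u)=\overline{\psi(-u)}$, Step 1 gives
$$\|P(y,\psi)\xi\|^2\ll\|\xi\|_3^2\int|\psi*\psi^*(u)|\frac{(1+|u|^2)^3}{(1+y^{3/2}|u|)^3}\,du\ll y^{-3}\|\xi\|_3^2.$$

*Step 3: derivatives.* We have $\mathcal D_j\pi(\mathbf n(u))=\pi(\mathbf n(u))\sum_lp_{jl}(u)\mathcal D_l$, where the $p_{jl}$ are polynomials of degree at most two with bounded coefficients.

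The terms with $l=7,8$ involve derivatives of $\pi(\mathbf n(u))$ in $u$, and we integrate them by parts. Every other $\mathcal D_l$ passes to the right of $\pi(\mathbf a(y))$ with a factor $1$ or $y^{-3/2}$. Hence $\mathcal D_jP(y,\psi)=\sum_lP(y,\psi_{jl})\mathcal D_l$, with the $\psi_{jl}$ bounded in Schwartz space. Iterating and using Step 2, we obtain for each fixed $m$
$$\|P(y,\psi)\xi\|_m\ll y^{-3/2}\|\xi\|_{m+3}\qquad(1\le y\le|t|^{1/3}).\tag{5.1}$$

*Step 4: iteration.* For general $k$, put $z=y^{1/k}$. Fix a Schwartz function $\psi_0$ with $\hat\psi_0=1$ on the unit disc. Then
$$P(z,\psi)P(z,\psi_0)^{k-1}=P(y,\psi'),\qquad\hat\psi'(v)=\hat\psi(v)\prod_{j=1}^{k-1}\hat\psi_0(z^{-3j/2}v).$$
The difference $\hat\psi'-\hat\psi$ vanishes for $|v|\le z^{3/2}$ and is bounded in Schwartz space. So $\|\psi'-\psi\|_{L^1}\ll y^{-3/2}$. Applying (5.1) $k$ times completes the proof. ∎

For small $t$ we use Oh's theorem [O, Theorem 1.1]. Suppose $\pi$ has no nonzero invariant vector, and let $a_1\ge a_2\ge a_3>0$ have product $1$. Let $\xi,\xi'$ be unit vectors whose $SO(3)$-orbits span spaces of finite dimensions $d,d'$. Then
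$$|\langle\pi(\operatorname{diag}(a_1,a_2,a_3))\xi,\xi'\rangle|\ll(dd')^{1/2}(a_1/a_3)^{-1/2+\varepsilon}.$$
Summing over $SO(3)$-types gives, for smooth vectors and an ordinary Sobolev norm $\mathcal N$ of fixed order,
$$|\langle\pi(\mathbf a(y))\xi,\xi'\rangle|\ll y^{-3/4+\varepsilon}\mathcal N(\xi)\mathcal N(\xi')\qquad(y\ge1).\tag{5.2}$$

Fix $\eta\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,A$. For small $\delta>0$ put $\eta_\delta(s)=\delta^{-1}\eta(s/\delta)$. Let $\alpha(g)\,dg$ be the image of the measure
$$e^{its_1}\prod_{j=1}^8\eta_\delta(s_j)\,ds_j\qquad\text{under}\qquad s\mapsto\exp(s_1V_1)\cdots\exp(s_8V_8).$$
Then $\alpha\in C_c^\infty(G)$ is supported near the identity, and
$$\|\alpha\|_{L^1}\ll1,\qquad\|\alpha\|_{L^\infty}\ll\delta^{-8}\tau^{-2}.\tag{5.3}$$

**Lemma 8.** *There is $B=B(\varepsilon)$, independent of $A$, with the following property. Suppose $\pi$ has no nonzero invariant vector, $y\asymp T$, and $m$ lies in a fixed compact subset of $M$. Then*
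$$\|\pi(\alpha)\pi(\mathbf a(y)m)\pi(\alpha)\|\ll\delta^{-B}\times\begin{cases}T^{-3/2},&|t|\ge T^\varepsilon,\\ T^{-3/4+O(\varepsilon)},&|t|<T^\varepsilon.\end{cases}$$

*Proof.* The second case follows from (5.2), since derivatives of $\alpha$ of fixed order are $O((\delta\tau)^{-O(1)})$.

For the first case, write $\pi(\alpha)=\int\prod\eta_\delta(s_j)\,\mathcal E(s)\,ds$, where $\mathcal E(s)=e^{s_1\mathcal D_1}\cdots e^{s_8\mathcal D_8}$. By the commutation relations,
$$\partial_j\mathcal E=\sum_{l=0}^8c_{jl}(s)\mathcal D_l\mathcal E,\qquad c_{jl}(0)=\delta_{jl},$$
and all derivatives of the $c_{jl}$ are bounded near $0$, uniformly in $t$. For small $s$ we solve for $\mathcal D_l\mathcal E$ and integrate by parts. This gives $\|\pi(\alpha)\xi\|_k\ll_k\delta^{-k}\|\xi\|$.

The operator $\pi(m)$ is bounded in each norm $\|\cdot\|_k$. Since $X_1,X_2$ come last in the basis, $\pi(\alpha)\pi(\mathbf a(y))$ is an operator of norm $O(1)$ times $P(y,\eta_\delta\otimes\eta_\delta)$. Now apply Lemma 7, with $k=\lceil4/\varepsilon\rceil$, to the vector $\pi(m)\pi(\alpha)\xi$. ∎

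From now on $\delta=T^{-\varepsilon/(B+8)}$, and $A$ is fixed so large that $\delta^A\le T^{-10}$.

## 6. The smoothed count: proof of Proposition B

### The test function

Write elements of $M$ as
$$m=\begin{pmatrix}\sigma+x_1&x_2+x_3\\x_2-x_3&\sigma-x_1\end{pmatrix},\qquad\sigma^2+x_3^2-x_1^2-x_2^2=1.$$
Suitably normalized, Haar measure $dm$ projects to Lebesgue measure $d\sigma\,dx_3$ on the region $\sigma^2+x_3^2\ge1$. Fix $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on the unit disc, and put
$$\Phi(m)=-\tfrac12\,\partial_{x_3}\big(x_3\chi(\sigma,x_3)\big).$$
Then $\Phi\in C_c^\infty(M)$. Integrating in $x_3$ shows that the image of $\Phi\,dm$ under $\sigma$ is $\sqrt{(1-\sigma^2)_+}\,d\sigma$.

For large $y$ and bounded $\sigma$, we say that $g\in G$ has *invariants* $(y,\sigma)$ if it has the same characteristic polynomial as $\mathbf a(y)m$. The discriminant of this polynomial is $4(\sigma^2-1)j(y,\sigma)$, where
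$$j(y,\sigma)=y^3(1-2\sigma y^{-3/2}+y^{-3})^2.$$
Define a measure $\mu_0$ on the subgroup $\{\mathbf a(y)m\}$, and a function $\phi\in C_c^\infty(G)$, by
$$\mu_0=w(y/T)y^{it}j(y,\sigma)\Phi(m)\,\frac{dy}y\,dm,\qquad\phi=\alpha*\alpha*\mu_0*\alpha*\alpha.$$

**Lemma 9.** *Every element of the support of $\phi$ has invariants with $y\asymp T$ and $\sigma\ll1$. Uniformly in $t$, the image of $\phi\,dg$ under the invariants is*
$$j(y,\sigma)\Big(w(y/T)y^{it}\sqrt{(1-\sigma^2)_+}+O(T^{-10})\Big)\frac{dy}y\,d\sigma.$$

*Proof.* By conjugation invariance we may replace $\phi$ by $\mu_0*\alpha^{*4}$. The measure $\alpha^{*4}$ is the image of $e^{it\ell(s)}\prod_{j=1}^{32}\eta_\delta(s_j)\,ds_j$ under a product of exponentials $g=g(s,\tau)$. Here $\ell(s)$ is the sum of the four coefficients of $Z$.

The map $g$ is smooth in $s$ and in $\tau\in[0,1]$, and $g(0,\tau)=1$. Write $g$ in blocks $g_{ij}$ of sizes $1$ and $2$. At $\tau=0$ we have $g_{12}=0$ and $g_{11}=e^{\ell(s)}$.

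Put $\rho=y^{-3/2}$. By the implicit function theorem, the equations
$$m(g_{21}+\rho g_{22}z)=\lambda z,\qquad\lambda=g_{11}+\rho g_{12}z$$
have a solution $z\in\mathbb R^2$ that is smooth in $(\rho,m,g)$, for $\rho$ near $0$, $m$ bounded and $g$ near $1$. Conjugation by $\mathbf n(\rho z)$ makes $\mathbf a(y)mg$ block upper triangular, with diagonal part $\mathbf a(y')m'$, where
$$y'=\lambda y,\qquad m'=\lambda^{1/2}(mg_{22}-zg_{12}).$$

The map $(y/T,m)\mapsto(y'/T,m')$ depends smoothly on $(s,\tau,T^{-3/2})$ and is the identity at $s=0$. For small $s$ it is therefore a diffeomorphism near the fixed compact set on which we use it. Moreover,
$$y^{it}e^{it\ell(s)}=y'^{\,it}e^{it(\ell(s)-\log\lambda)}.$$
The function $\ell(s)-\log\lambda$ vanishes at $\tau=0$, so it is $\tau$ times a smooth function. Since $\tau|t|\le1$, the last exponential has uniformly bounded derivatives.

It follows that, for fixed $s$, the image of $e^{it\ell(s)}\mu_0$ has the form
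$$T^3y'^{\,it}F(y'/T,m';s)\,\frac{dy'}{y'}\,dm'.$$
Here $F$ is supported in a fixed compact set, and its $s$-derivatives of each order are bounded uniformly in $t$ and $T$. At $s=0$ this measure is $\mu_0$.

Now integrate against $\prod\eta_\delta(s_j)$. By Taylor's theorem and the vanishing moments, $F$ is replaced by $F(\,\cdot\,;0)+O(\delta^A)$. A bounded density with fixed compact support on $M$ projects to a bounded density in $\sigma$. The lemma follows. ∎

Regular semisimple elements of $G$ with the same characteristic polynomial are conjugate. By Weyl's integration formula, the density in Lemma 9 therefore equals
$$C_\pm\,j(y,\sigma)\sqrt{|1-\sigma^2|}\;O_\gamma(\phi),\qquad O_\gamma(\phi)=\int_{G_\gamma\backslash G}\phi(x^{-1}\gamma x)\,dx.$$
Here $\gamma$ has invariants $(y,\sigma)$ with $\sigma\ne\pm1$, and $C_\pm>0$ depends only on the sign of $1-\sigma^2$. For $|\sigma|<1$ we give $G_\gamma\cong\mathbb R_{>0}\times SO(2)$ the product of $dy/y$ and the probability measure.

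### The geometric side

Let $\Gamma=SL_3(\mathbb Z)$, and suppose that $\gamma\in\Gamma$ is conjugate into the support of $\phi$. Its eigenvalues have sizes $\asymp T,\ T^{-1/2},\ T^{-1/2}$, so none is $\pm1$. Its characteristic polynomial $f$ is thus irreducible. Since $|D_f|\ge1$, we have $|1-\sigma^2|\gg T^{-3}$. Hence, for a constant $C>0$,
$$O_\gamma(\phi)=C\,\mathbf 1_{|\sigma|<1}\,w(y/T)y^{it}+O(T^{-8}).\tag{6.1}$$

We use the Latimer–MacDuffee correspondence, noting that $GL_3(\mathbb Z)=\pm\Gamma$. Conjugacy classes in $\Gamma$ with polynomial $f$ correspond to classes of $\mathbb Z[\theta]$-lattices in $\mathbb Q(\theta)$. The multiplier ring of the lattice is $\mathcal O_\gamma=\mathbb Q[\gamma]\cap M_3(\mathbb Z)$, and the centralizer $\Gamma_\gamma$ is its group of norm one units. So $\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma)$ equals $R(\mathcal O_\gamma)$ in the complex case, and a constant times $R(\mathcal O_\gamma)$ in the totally real case.

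There are $O(T^{3/2})$ relevant polynomials. By (3.1) and (3.2), the volumes belonging to each one total $O(T^{3/2+\varepsilon})$.

Let $\Theta(\gamma)=1$ if $\mathcal O_\gamma$ satisfies the prescribed conditions at $S$, and let $\Theta(\gamma)=0$ otherwise. Unfolding and (6.1) give
$$I:=\int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma}\Theta(\gamma)\phi(x^{-1}\gamma x)\,dx=C\sum_\theta W(\theta)w(\theta/T)\theta^{it}+O(1).\tag{6.2}$$

### The local conditions

By (3.4), $\gamma$ satisfies the condition at $p$ with depth $i$ exactly when $\gamma=c+p^i\xi$, with $c\in\mathbb Z$ and $\xi\in M_3(\mathbb Z_p)$, and:

- for $p\in S_{\rm in}$, the characteristic polynomial of $\xi$ is irreducible modulo $p$;
- for $p\in S_{\rm ram}$, either $\xi$ or $\xi^2/p$ is an integral matrix with Eisenstein characteristic polynomial.

These conditions depend only on $\xi$ modulo $p^3$, and $c^3\equiv1\pmod{p^i}$. They therefore define $O_p(1)$ classes modulo $p^{i+3}$, of total density $O_p(p^{-8i})$. Since $p^{6i}\mid D_f$ and $D_f\ll T^3$, only depths with $p^i\le T$ occur in (6.2).

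We may thus replace $\Theta$ by the indicator function of a disjoint union of $O((\log T)^{|S|})$ cosets $\gamma_0\Gamma(q)$ of principal congruence subgroups. Summing over these cosets,
$$\sum[\Gamma:\Gamma(q)]^{-1}=\mathfrak c''+O(T^{-8})\tag{6.3}$$
for a constant $\mathfrak c''$.

### The cusp

Choose a fundamental domain $\mathfrak F$ for $\Gamma$ inside a Siegel set. Each $x\in\mathfrak F$ is $d=\operatorname{diag}(d_1,d_2,d_3)$ times a bounded element, with $d_1/d_2\gg1$ and $d_2/d_3\gg1$. The Haar density in $d$ is $O((d_1/d_3)^{-2})$ with respect to multiplicative Haar measure. Also $(d^{-1}\gamma d)_{ij}=\gamma_{ij}d_j/d_i$.

Suppose $\phi(x^{-1}\gamma x)\ne0$. Then these entries are $O(T)$. Since $f$ is irreducible, $(\gamma_{21},\gamma_{31})\ne0$ and $(\gamma_{31},\gamma_{32})\ne0$. Hence $d_1/d_2\ll T$ and $d_2/d_3\ll T$.

We may therefore restrict the integral to the part $\mathfrak F_T$ of $\mathfrak F$ where both ratios are at most $T^3$. Its complement in $\mathfrak F$ has volume $O(T^{-6})$.

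Fix a compact neighbourhood $\Omega$ of the identity, and put $\nu(x)=\#\{\gamma\in\Gamma:x^{-1}\gamma x\in\Omega\}$. This function is left $\Gamma$-invariant. Counting matrix entries gives $\nu(x)\ll\prod_{i<j}d_i/d_j=(d_1/d_3)^2$ on $\mathfrak F$. Therefore
$$\int_{\mathfrak F_T}\nu(x)\,dx\ll(\log T)^2.\tag{6.4}$$

### Conclusion

Let $\pi$ be the regular representation on $L^2(\Gamma(q)\backslash G)$. The kernel of $\pi(\phi)$ is
$$\mathcal K(x,x')=\sum_{\gamma\in\Gamma(q)}\phi(x^{-1}\gamma x').$$
The coset $\gamma_0\Gamma(q)$ contributes $\int_{\mathfrak F_T}\mathcal K(\gamma_0^{-1}x,x)\,dx$ to $I$.

Let $k$ be the kernel of $\pi(\alpha)$. The functions $k(x,\cdot)$ and $k(\cdot,x)$ have $L^1$-norm at most $\|\alpha\|_{L^1}$ and supremum at most $\|\alpha\|_{L^\infty}\nu(x)$. By (5.3), their squared $L^2$-norms are $O(\delta^{-8}\tau^{-2}\nu(x))$, uniformly in $q$. We have
$$\mathcal K(x,x')=\int k(x,z)\,\big[\pi(\alpha*\mu_0*\alpha)k(\cdot,x')\big](z)\,dz.$$

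Split $k(\cdot,x')$ into a constant and a function in the orthogonal complement $L^2_0$ of the constants. The Cauchy–Schwarz inequality gives
$$\mathcal K(\gamma_0^{-1}x,x)=\frac{\int_G\phi}{[\Gamma:\Gamma(q)]\operatorname{vol}\mathfrak F}+O\Big(\delta^{-8}\tau^{-2}\nu(x)\,\big\|\pi(\alpha*\mu_0*\alpha)|_{L^2_0}\big\|\Big).$$

The measure $\mu_0$ has total variation $O(T^3)$, and Lemma 8 applies to $L^2_0$. Integrate over $\mathfrak F_T$ and sum over the cosets. By (6.3), (6.4) and the choice of $\delta$,
$$I=\mathfrak c''\int_G\phi+O\big(T^{O(\varepsilon)}(T^{9/4}+t^2T^{3/2})\big).$$
Finally, Lemma 9 gives
$$\int_G\phi=\frac\pi2\int_0^\infty w(y/T)y^{2+it}\,dy+O(T^{3/2}).$$
Comparison with (6.2) proves Proposition B, and with it Theorem 1. ∎

## 7. The definition of the class number

Read literally, [D] and [DH] count all $\mathcal O$-lattices, including those with a larger multiplier ring. This gives the number $h^*(\mathcal O)=\sum_{\mathcal O'\supseteq\mathcal O}h(\mathcal O')$. We show that (1.1) is false with $h^*$ in place of $h$.

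Fix a prime $\ell\notin S$, and add the condition $\gamma\equiv1\pmod\ell$ to $\Theta$. The proof of Proposition B is unchanged, except that its constant is divided by $|SL_3(\mathbb F_\ell)|$. Taking $t=0$, we see that the orders $\mathcal O'$ whose fundamental unit lies in $1+\ell\mathcal O'$ carry a positive proportion of $\Pi(x)$.

For each such order, $\mathbb Z+\ell\mathcal O'$ is a smaller admissible order with the same regulator. The sum of $h^*$ therefore counts these terms $h(\mathcal O')$ at least twice, and every other term at least once. It exceeds the sum of $h$ by a positive proportion.
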